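\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Global control of BBM in optimal time]{Global exact controllability in optimal time for the Benjamin-Bona-Mahony equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Benjamin-Bona-Mahony equation; Moving control; Global exact controllability; Minimal time; Return method; Solitary wave; Unique Continuation Property}

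\begin{abstract}
We study the Benjamin-Bona-Mahony (BBM) equation on $\T=\R/(2\pi\Z)$ with an internal control whose support may depend on time. For every $s\ge 0$, we prove that the equation is globally exactly controllable in $H^s(\T)$ if and only if the control region visits each point of the torus. In particular, when the control moves at a constant velocity $c$, states of any size can be joined in time $T$ precisely when $T>\ell/|c|$, where $\ell<2\pi$ is the length of the longest uncontrolled arc. We also show that BBM is globally approximately controllable in arbitrarily small time by a control supported in any fixed interval. The proofs rest on the return method, applied along a fast solitary wave, and on a Unique Continuation Property for the equation linearized at that wave.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the control of the Benjamin-Bona-Mahony (BBM) equation
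\begin{equation}
\label{A1}
u_t-u_{txx}+u_x+uu_x=0,
\end{equation}
a model for long water waves \cite{BBM} in which the term $u_{xxx}$ of the Korteweg-de Vries (KdV) equation is traded for $-u_{txx}$. The unknown $u=u(x,t)$ is real, and $x$ belongs to the torus $\T=\R/(2\pi\Z)$. The nonlinear term is understood as $(u^2/2)_x$. It is defined on $H^s(\T)$ for $s\ge 0$, and the Cauchy problem is globally well posed in that whole range \cite{BT,Roumegoux}.

The high frequencies of a solution of \eqref{A1} do not travel, and this limits what a localized control can do. With a control acting on a fixed subinterval, the linearized equation is approximately controllable but not exactly controllable \cite{Micu,ZZ}. For that reason, Rosier and Zhang \cite{RZ} let the control move, and considered
\begin{equation}
\label{A2}
u_t-u_{txx}+u_x+uu_x=a(x+ct)h(x,t),
\end{equation}
where $a\in C^\infty(\T)$, $a\not\equiv 0$ and $c\ne 0$. They proved that \eqref{A2} is {\em locally} exactly controllable in $H^s(\T)$ for $s\ge 0$ and $T>2\pi/|c|$ \cite[Theorem 6.1]{RZ}. Their main result \cite[Theorem 1.1]{RZ} concerns large data: if $s\ge 1$ and $R>0$, then two states of norm at most $R$ in $H^s(\T)$ can be joined in some time $T=T(s,R)$. As for KdV in \cite{LRZ}, the solution is first damped until it is small enough for the local result to apply. This is why the time depends on $R$, and why finite energy is required.

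Recently, Capistrano-Filho, Gonzalez Martinez and Nascimento \cite{CGN} proved the Unique Continuation Property (UCP) for \eqref{A1} for all data in $H^1(\T)$. They also obtained the local exact controllability of \eqref{A2} in $H^1(\T)$ under the sole assumption that $\int_0^T a(x+ct)^2dt>0$ for all $x$, and they showed that a single zero of a fixed profile $a$ destroys the exact controllability of the linearized equation. Their nonlinear controllability result is restricted to small data. Moving controls for linear equations of BBM type in higher dimension are studied in \cite{CSS}. In another direction, the approximate controllability of \eqref{A1} by a force consisting of a few Fourier modes, hence acting on all of $\T$, was obtained in \cite{Jellouli}.

These works leave open whether large data can be controlled in a time independent of their size, what the best time is, and what happens for large data when $0\le s<1$. We answer the three questions, and we do so for an arbitrary motion of the control. Consider the system
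\begin{eqnarray}
&&u_t-u_{txx}+u_x+uu_x=a(x,t)h(x,t),\quad x\in\T,\ t\in(0,T),\label{A3}\\
&&u(x,0)=u_0(x),\quad x\in \T,\label{A4}
\end{eqnarray}
where $a\in C([0,T];C^\infty(\T))$ is real-valued. The relevant condition is that each point be visited by the control:
\begin{equation}
\label{cover}
\text{for every } x\in\T \text{ there is some } t\in[0,T] \text{ with } a(x,t)\ne 0.
\end{equation}

We use no damping. We rely instead on Coron's return method and on the scaling argument that he introduced for the Euler equations \cite{Coron96,CoronBook}. For KdV, this strategy was carried out by Chapouly \cite{Chapouly} with the help of an additional control acting on the whole domain. Solitons sent across an interval were used by Gagnon \cite{Gagnon} to prove the Lagrangian controllability of KdV. In the present situation, $U=1+u$ solves the equal width wave equation \cite{MMC}
\begin{equation}
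\label{A5}
U_t-U_{txx}+UU_x=0,
\end{equation}
which has the solitary waves
\begin{equation}
\label{A6}
U(x,t)=\lambda S(x-\lambda t),\qquad S(y)=\frac{3}{\cosh^2(y/2)}.
\end{equation}
Their width does not depend on $\lambda$. A localized control can emit such a wave, let it run once around the torus, and absorb it, all in a very short time if $\lambda$ is large. Meanwhile a perturbation of size $O(1)$ obeys, up to a small error, the equation linearized at $S(x-t)$. The heart of the paper is a UCP for the adjoint of that linear equation (Theorem \ref{UCP}). A first consequence is the following result, in which the control need not move.

\begin{theorem}
\label{approx}
Let $s\ge 0$, $T>0$, and let $\cO$ be a nonempty open subset of $\T\times(0,T)$. For all $u_0,u_T\in H^s(\T)$ and all $\varepsilon>0$, there is a function $f\in C_0^\infty(\cO)$ such that the solution of
\[
u_t-u_{txx}+u_x+uu_x=f,\qquad u(\cdot,0)=u_0
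\]
satisfies $\|u(\cdot,T)-u_T\|_{H^s}<\varepsilon$.
\end{theorem}

The solitary wave takes care of the low frequencies, while under \eqref{cover} the high frequencies can be corrected on the spot. Putting the two mechanisms together, we arrive at our main result.

\begin{theorem}
\label{main}
Let $s\ge 0$, $T>0$ and $a\in C([0,T];C^\infty(\T))$.
\begin{enumerate}
\item[(i)] Assume \eqref{cover}. Then for all $u_0,u_T\in H^s(\T)$ there is a control $h\in L^2(0,T;H^{s-2}(\T))$ for which the solution $u\in C([0,T];H^s(\T))$ of \eqref{A3}-\eqref{A4} satisfies $u(\cdot,T)=u_T$. Moreover, if $\|u_0\|_{H^s}\le R$ and $\|u_T\|_{H^s}\le R$, one can choose $h$ with
\begin{equation}
\label{cost}
\|h\|_{L^2(0,T;H^{s-2}(\T))}\le C\,\|u_T-\tilde u(\cdot,T)\|_{H^s},
\end{equation}
where $\tilde u$ is the solution of \eqref{A1} issued from $u_0$, and $C$ depends only on $s,T,a$ and $R$.
\item[(ii)] Assume that \eqref{cover} fails. Then for every $u_0\in H^s(\T)$, the states $u(\cdot,T)$ reached with controls $h\in L^2(0,T;H^{s-2}(\T))$ form a meagre subset of $H^s(\T)$.
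\end{enumerate}
\end{theorem}

For \eqref{A2}, condition \eqref{cover} means that $a$ does not vanish identically on any closed arc of length $|c|T$. Theorem \ref{main} thus gives the minimal time.

\begin{corollary}
\label{moving}
Let $s\ge 0$, $T>0$, $c\ne 0$, and $a\in C^\infty(\T)$ with $a\not\equiv 0$. Let $\ell\in[0,2\pi)$ be the largest length of a closed arc on which $a$ vanishes ($\ell=0$ if $a$ has no zero). Then \eqref{A2} is globally exactly controllable in $H^s(\T)$ in time $T$, with controls in $L^2(0,T;H^{s-2}(\T))$, if and only if
\[
T>\frac{\ell}{|c|}\cdot
\]
\end{corollary}

In particular, the time $T(s,R)>2\pi/|c|$ of \cite[Theorem 1.1]{RZ} may be replaced by $2\pi/|c|$, for all $R>0$ and all $s\ge 0$. The estimate \eqref{cost} is optimal up to the value of $C$ (see Remark \ref{rem:cost}). That constant comes from density and compactness arguments, and it is not explicit.

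The paper is organized in the following way. Section \ref{sec:WP} gathers the estimates needed for the Cauchy problem. Section \ref{sec:UCP} is devoted to the UCP along the solitary wave. In Section \ref{sec:control} we prove Theorem \ref{approx}, and then the two parts of Theorem \ref{main}.

\section{Wellposedness and analyticity in time}
\label{sec:WP}
For $s\in\R$, we write $H^s=H^s(\T)$ for the space of real distributions $v=\sum_{k\in\Z}\hat v_ke^{ikx}$ with
\[
\|v\|_s^2=\|v\|_{H^s}^2:=\sum_{k\in\Z}(1+k^2)^s|\hat v_k|^2<\infty .
\]
The dual of $H^s$ is identified with $H^{-s}$ through the pairing $\langle v,w\rangle=\frac1{2\pi}\int_\T vw\,dx$, and adjoints are taken with respect to that pairing. We set $\Lambda=1-\partial_x^2$ and $P_Nv=\sum_{|k|\le N}\hat v_ke^{ikx}$.

From now on we work with $U=1+u$. The BBM equation with a forcing term $f$ becomes
\begin{equation}
\label{B1}
U_t=B(U,U)+\Lambda^{-1}f,\qquad U(0)=U_0,
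\end{equation}
where
\[
B(v,w)=-\frac12\Lambda^{-1}\partial_x(vw).
\]
The next two results are variants of those in \cite{BT,Roumegoux}. We give the proofs, since we need bounds that are uniform on balls, including for $s=0$.

\begin{lemma}
\label{bilinear}
For $s\ge 0$ and $v,w\in H^s$,
\begin{equation}
\label{B2}
\|B(v,w)\|_{s+\frac14}\le C_s\big(\|v\|_s\|w\|_0+\|v\|_0\|w\|_s\big).
\end{equation}
\end{lemma}
\begin{proof}
From $(1+k^2)^{s/2}\le C[(1+j^2)^{s/2}+(1+(k-j)^2)^{s/2}]$ and the Cauchy-Schwarz inequality, we get
\[
\sup_{k\in\Z}\,(1+k^2)^{s/2}|\widehat{(vw)}_k|\le C\big(\|v\|_s\|w\|_0+\|v\|_0\|w\|_s\big).
\]
On the other hand $\|B(v,w)\|_{s+1/4}^2\le\sum_k(1+k^2)^{s-3/4}|\widehat{(vw)}_k|^2$, and $\sum_k(1+k^2)^{-3/4}<\infty$.
\end{proof}

\begin{proposition}
\label{WP}
Let $s\ge 0$ and $T>0$. For $U_0\in H^s$ and $f\in L^1(0,T;H^{s-2})$, problem \eqref{B1} has a unique solution $U\in C([0,T];H^s)$. The map $(U_0,f)\mapsto U$ is bounded and Lipschitz continuous on each bounded subset of $H^s\times L^1(0,T;H^{s-2})$.
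\end{proposition}
\begin{proof}
Local existence and uniqueness in $H^s$ follow from \eqref{B2} and the contraction principle. Assume that $\|U_0\|_s+\|f\|_{L^1(0,T;H^{s-2})}\le R$, and let
\[
r(t)=U_0+\int_0^t\Lambda^{-1}f\,dt',\qquad y(t)=\int_0^tB(r,r)\,dt'.
\]
Then $\|r(t)\|_s\le R$. As $\Lambda^{-1}\partial_x$ is the convolution with a bounded function, $y$ belongs to $C([0,T];L^\infty(\T))$ and $\|y(t)\|_{L^\infty}\le CTR^2$. The function $U=r+y+z$ solves \eqref{B1} if
\[
z_t=B(z,z)+2B(r+y,z)+B(2r+y,y),\qquad z(0)=0.
\]
Since $\|B(v,w)\|_1\le\|v\|_0\|w\|_{L^\infty}$, this problem is locally well posed in $H^1$. Since $B(z,z)$ is orthogonal to $z$ in $H^1$, its solution satisfies
\[
\frac{d}{dt}\|z\|_1^2\le C(T,R)\big(1+\|z\|_1^2\big).
\]
Hence $z$ exists on $[0,T]$, and we obtain a solution $U\in C([0,T];H^0)$ of \eqref{B1} bounded by a constant depending only on $T$ and $R$. By uniqueness in $H^0$, it extends the maximal $H^s$ solution. As long as the latter exists, \eqref{B2} gives
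\[
\|U(t)\|_s\le R+2C_s\int_0^t\|U\|_0\|U\|_s\,dt',
\]
so that it is global and bounded by some $C(s,T,R)$, by Gronwall's lemma. The Lipschitz estimate follows from $B(U,U)-B(V,V)=B(U+V,U-V)$, \eqref{B2} and Gronwall's lemma again.
\end{proof}

Equation \eqref{A5} is invariant under $(x,t)\mapsto(-x,-t)$. Its flow $\Psi_t:H^s\to H^s$ is therefore defined for all $t\in\R$, and $\Psi_t$ is bounded and Lipschitz continuous on bounded sets.

For $U\in C([0,T];H^s)$ we set
\begin{equation}
\label{B3}
A_U(t)w=2B(U(t),w)=-\Lambda^{-1}\partial_x(U(t)w).
\end{equation}
By \eqref{B2}, $A_U(t)$ maps $H^s$ into $H^{s+1/4}$ and $A_U(t)^*$ maps $H^{-s-1/4}$ into $H^{-s}$, both with norm at most $C\|U(t)\|_s$. The solutions of BBM are analytic in time (see \cite[Proposition 2.2]{RZ} for $s=1$). We shall use a quantitative form of this fact for the adjoint of the linearized equation.

\begin{lemma}
\label{analytic}
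Let $s\ge0$, $T>0$ and $R>0$. There is a constant $C$ such that, if $U(t)=\Psi_tU_0$ with $\|U_0\|_s\le R$ and if $\|\mu\|_{-s}\le 1$, then the solution $m$ of
\begin{equation}
\label{B4}
m_t=-A_U(t)^*m,\qquad m(T)=\mu
\end{equation}
satisfies $\|\partial_t^km(t)\|_{-s}\le C^{k+1}k!$ for all $k\ge 0$ and all $t\in[0,T]$.
\end{lemma}
\begin{proof}
The pair $X=(U,m)$ solves an equation $X'=\mathcal B(X,X)$, where $\mathcal B$ is a bounded bilinear map on $H^s\times H^{-s}$. By Proposition \ref{WP} and Gronwall's lemma, $\|X(t)\|\le M=M(s,T,R)$ on $[0,T]$. Leibniz' rule gives $X^{(k+1)}=\sum_{j=0}^k\binom kj\mathcal B(X^{(j)},X^{(k-j)})$, whence $\|X^{(k)}(t)\|\le k!\,\|\mathcal B\|^kM^{k+1}$ by induction on $k$.
\end{proof}

\section{Unique Continuation Property along a solitary wave}
\label{sec:UCP}
In this section the space variable runs over $\R$. The profile $S$ defined in \eqref{A6} is positive, all its derivatives are $O(e^{-|y|})$, and
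\begin{equation}
\label{C1}
S-S''=\frac{S^2}{2},\qquad \big(S(y)\sinh y\big)'=\Big(6\tanh\frac y2\Big)'=S(y).
\end{equation}
The first identity shows that \eqref{A6} solves \eqref{A5}. For $p\in C^\infty(\R)$, let $Lp=p-p''-Sp=\Lambda p-Sp$. It follows from \eqref{C1} that
\begin{equation}
\label{C2}
LS=-\frac{S^2}{2},\qquad LS'=0,\qquad (L\sinh)'=-S.
\end{equation}
The adjoint of the linearization of \eqref{A5} at $S(x-t)$ reads
\begin{equation}
\label{C3}
\phi_t-\phi_{txx}+S(x-t)\phi_x=0,\qquad x\in\R,\ t\in\R.
\end{equation}

\begin{theorem}
\label{UCP}
Let $\sigma\in\R$ and let $K\subset\R$ be a compact interval. If $\phi\in C^\infty(\R;H^\sigma(\R))$ solves \eqref{C3} and is supported in $K\times\R$, then $\phi\equiv0$.
\end{theorem}
\begin{proof}
Let $\mathcal N_K$ be the space of the solutions $\phi\in C^\infty(\R^2)$ of \eqref{C3} supported in $K\times\R$. In the first four steps we prove that $\mathcal N_K=\{0\}$, by showing that $\mathcal N_K$ is stable under integration along the lines $x-t=const$. The last step is a regularization. Fix $\phi\in\mathcal N_K$.

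\medskip\noindent
{\sc Step 1. Behavior for large time.}
For $x\in K$ we have $|S(x-t)|+|S'(x-t)|\le Ce^{-|t|}$. Multiplying \eqref{C3} by $2\phi$ and integrating, we find
\[
\frac{d}{dt}\int_\R(\phi^2+\phi_x^2)\,dx=\int_\R S'(x-t)\phi^2\,dx .
\]
Gronwall's lemma yields
\begin{equation}
\label{C4}
\|\phi(t)\|_{H^1(\R)}\le C\|\phi(t')\|_{H^1(\R)}\qquad\text{for all } t,t'\in\R,
\end{equation}
and then \eqref{C3} gives $\|\phi_t(t)\|_{H^2(\R)}\le Ce^{-|t|}\|\phi(0)\|_{H^1(\R)}$. Thus $\phi$ and $\phi_t$ are bounded on $\R^2$, and the limit
\[
\phi^+=\lim_{t\to+\infty}\phi(t)
\]
exists in $H^1(\R)$, hence uniformly in $x$. By \eqref{C4}, $\phi^+=0$ implies $\phi\equiv0$.

\medskip\noindent
{\sc Step 2. Two vanishing moments.}
For $p\in C^\infty(\R)$, let
\[
M_p(t)=\int_\R\phi(x,t)p(x-t)\,dx.
\]
No growth condition on $p$ is needed, as $\phi(t)$ has compact support. Using \eqref{C3} and integrating by parts, we obtain
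\begin{equation}
\label{C5}
\frac{d}{dt}M_{\Lambda p}=\int_\R(\Lambda\phi_t)\,p(x-t)\,dx-M_{(\Lambda p)'}=M_{(Sp)'}-M_{(\Lambda p)'}=-M_{(Lp)'}.
\end{equation}
We make three choices of $p$, and use \eqref{C1}-\eqref{C2} each time. The first one, $p=\sinh$, is suggested by the multiplier $e^x$ in \cite[Theorem 4.1]{RZ}. Then $\Lambda p=0$, and \eqref{C5} gives $M_S\equiv0$. For $p=S'$, \eqref{C5} says that $M_{SS'}$ is constant. It tends to $0$ at infinity because $\phi$ is bounded, so $M_{SS'}\equiv0$. For $p=S$, \eqref{C5} gives $\frac12\frac{d}{dt}M_{S^2}=M_{SS'}=0$, and $M_{S^2}\equiv0$ for the same reason. Therefore
\begin{equation}
\label{C6}
M_S(t)=M_{S^2}(t)=0\qquad\text{for all } t\in\R.
\end{equation}

\medskip\noindent
{\sc Step 3. The integrals along the lines $x-t=const$ vanish.}
Let $\psi(y,t)=\phi(y+t,t)$ and
\[
\Phi(y)=\int_\R\psi(y,t)\,dt=\int_K\phi(x,x-y)\,dx .
\]
The function $\Phi$ is smooth, and by Step 1 both $\Phi$ and $\Phi'$ are bounded. Equation \eqref{C3} may be written $\Lambda\psi_t=L\psi_y$. Since $\psi$ has compact support in $t$, locally uniformly in $y$, an integration in $t$ gives
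\[
L\Phi'=0.
\]
In particular $\Phi'''=(1-S)\Phi'$ is bounded, and hence so is $\Phi''$. The Wronskian $\Phi'S''-\Phi''S'$ of the two solutions $\Phi'$ and $S'$ of $Lp=0$ is constant and tends to $0$ at infinity. It is thus zero, and there are $\alpha,\beta\in\R$ such that
\[
\Phi=\alpha+\beta S.
\]
On the other hand, Fubini's theorem and \eqref{C6} give $\int_\R\Phi S^j\,dy=\int_\R M_{S^j}(t)\,dt=0$ for $j=1,2$. Consequently
\[
\int_\R S\Phi^2\,dy=\alpha\int_\R\Phi S\,dy+\beta\int_\R\Phi S^2\,dy=0,
\]
and $\Phi\equiv0$, since $S>0$.

\medskip\noindent
{\sc Step 4. $\mathcal N_K=\{0\}$.}
Define
\[
\phi_1(x,t)=\int_{-\infty}^0\phi(x+r,t+r)\,dr=\int_{-\infty}^x\phi(\xi,\xi-x+t)\,d\xi .
\]
When $x$ stays in a bounded set, only a bounded set of values of $r$ contributes to the first integral. As \eqref{C3} is invariant under $(x,t)\mapsto(x+r,t+r)$, $\phi_1$ is a smooth solution of \eqref{C3}. It vanishes when $x$ is to the left of $K$, and it equals $\Phi(x-t)=0$ when $x$ is to the right of $K$. Hence $\phi_1\in\mathcal N_K$. Letting $t\to+\infty$ in the second integral, we see that
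\[
\phi_1^+(x)=\int_{-\infty}^x\phi^+(\xi)\,d\xi .
\]
The same construction applies to $\phi_1$, and so on. It follows that, for every $n\ge 1$, $\phi^+$ is the $n$-th derivative of a function supported in $K$. Thus $\phi^+$ is orthogonal in $L^2(K)$ to all polynomials. We infer that $\phi^+=0$, and $\phi\equiv0$ by Step 1.

\medskip\noindent
{\sc Step 5. Regularization.}
Let now $\phi$ be as in the statement. Let $\varrho_\varepsilon\in C_0^\infty(-1,1)$, $0<\varepsilon<1$, be a family of mollifiers, and set
\[
\phi^\varepsilon(\cdot,t)=\int_\R\varrho_\varepsilon(r)\,\phi(\cdot+r,t+r)\,dr .
\]
Then $\phi^\varepsilon$ solves \eqref{C3} and is supported in $K'\times\R$, where $K'=K+[-1,1]$. Let $D=\partial_x+\partial_t$. For each $j\ge 0$, $D^j\phi^\varepsilon$ is given by the same formula with $(-1)^j\varrho_\varepsilon^{(j)}$ in place of $\varrho_\varepsilon$, so it belongs to $C^\infty(\R;H^\sigma(\R))$. The same is true of $\partial_x^j\phi^\varepsilon=(D-\partial_t)^j\phi^\varepsilon$. Hence $\phi^\varepsilon\in\mathcal N_{K'}=\{0\}$, and we conclude by letting $\varepsilon\to0$.
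\end{proof}

\section{Control of the BBM equation}
\label{sec:control}
Throughout this section $s\ge0$ is fixed, and we write $U_0=1+u_0$, $U_T=1+u_T$.

\subsection{Approximate controllability}
Let $\omega\subset\T$ be a nonempty open set. After a translation we may assume that $0\in\omega$, so that $\T\setminus\omega$ is identified with a compact subset of $(0,2\pi)$. Pick $\chi\in C_0^\infty(0,2\pi)$ equal to $1$ in a neighborhood of $\T\setminus\omega$, and define two smooth functions on $\T\times\R$ by
\[
\bar U(x,\tau)=\chi(x)S(x-\tau)\quad(0\le x\le2\pi),\qquad \bar f=\Lambda\bar U_\tau+\bar U\bar U_x .
\]
Thus
\begin{equation}
\label{D1}
\bar U_\tau=B(\bar U,\bar U)+\Lambda^{-1}\bar f .
\end{equation}
Since $S(x-\tau)$ solves \eqref{A5}, $\bar f$ is supported in $\omega_0\times\R$ for some compact set $\omega_0\subset\omega$. Let $A(\tau)=A_{\bar U}(\tau)$ be as in \eqref{B3}. It is a smooth function of $\tau$, and
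\begin{equation}
\label{D2}
\|\bar U(\tau)\|_s+\|\bar f(\tau)\|_{s-2}+\|A(\tau)\|_{\mathcal L(H^s,H^{s+1/4})}\le Ce^{-|\tau|},\qquad\tau\in\R.
\end{equation}

Let $W(\tau,\tau')\in\mathcal L(H^s)$ be the evolution operator of the equation $w_\tau=A(\tau)w$, so that
\[
\partial_\tau W(\tau,\tau')=A(\tau)W(\tau,\tau'),\qquad\partial_{\tau'}W(\tau,\tau')=-W(\tau,\tau')A(\tau'),\qquad W(\tau,\tau)=I.
\]
By \eqref{D2} and Gronwall's lemma, $W$ is bounded on $\R^2$, and it extends to a norm continuous map from $[-\infty,+\infty]^2$ to $\mathcal L(H^s)$. Let $\Sigma=W(+\infty,-\infty)$. The operator
\[
\Sigma-I=\int_\R A(\tau)W(\tau,-\infty)\,d\tau
\]
is bounded from $H^s$ to $H^{s+1/4}$, hence compact on $H^s$. The effect of a control $g$ on the linearized equation is given by
\[
\cI g=\int_\R W(+\infty,\tau)\Lambda^{-1}g(\tau)\,d\tau,\qquad g\in C_0^\infty(\omega\times\R).
\]

\begin{lemma}
\label{dense}
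The range of $\cI$ is dense in $H^s$.
\end{lemma}
\begin{proof}
Let $\mu\in H^{-s}$ be such that $\langle\mu,\cI g\rangle=0$ for all $g\in C_0^\infty(\omega\times\R)$. Set $m(\tau)=W(+\infty,\tau)^*\mu$ and $\phi=\Lambda^{-1}m\in C^\infty(\R;H^{2-s})$. Since $m_\tau=-A(\tau)^*m$ and $A(\tau)^*=\bar U(\tau)\partial_x\Lambda^{-1}$, we have
\[
\phi_\tau-\phi_{\tau xx}+\bar U\phi_x=0\qquad\text{in }\T\times\R.
\]
The assumption on $\mu$ reads $\int_\R\langle\phi(\tau),g(\tau)\rangle\,d\tau=0$ for all $g$, that is, $\phi=0$ in $\omega\times\R$. We may therefore regard $\phi(\tau)$ as a distribution on $\R$ supported in the compact set $\T\setminus\omega\subset(0,2\pi)$. As $\chi=1$ near that set, $\phi$ solves \eqref{C3}. Theorem \ref{UCP} gives $\phi\equiv0$, and $\mu=\lim_{\tau\to+\infty}m(\tau)=0$.
\end{proof}

The next result says that, in the nonlinear equation, a control supported in $\omega$ can imitate an instantaneous jump $v\mapsto v+P_Nd$ of the state. The space $H^s\times H^s$ is endowed with the norm $\|v\|_s+\|d\|_s$, and $\mathbb B_\rho$ denotes its closed ball of radius $\rho$ centered at the origin.

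\begin{proposition}
\label{jump}
Let $N\in\N$, and let $\rho$, $\varepsilon$, $\theta_0$ be positive numbers. There exist a time $\theta\in(0,\theta_0)$, a finite dimensional space $\mathcal F\subset C_0^\infty(\omega\times(0,\theta))$ and a continuous affine map $F:H^s\times H^s\to\mathcal F$ with the following property. If $U$ denotes the solution of \eqref{B1} with $U(0)=v$ and $f=F(v,d)$, then
\begin{equation}
\label{D3}
U(\theta)=v+P_Nd+E(v,d),
\end{equation}
where the map $E:\mathbb B_\rho\to H^s$ is bounded by $\varepsilon$ and is $\varepsilon$-Lipschitz.
\end{proposition}
\begin{proof}
{\sc Step 1. The linearized system.}
The linear operator
\[
\mathcal C(v,d)=(I-\Sigma)v+P_Nd
\]
is compact from $H^s\times H^s$ to $H^s$. By Lemma \ref{dense}, the set $\mathcal C(\mathbb B_1)$ is covered by finitely many balls of radius $\varepsilon/2$ with centers in the range of $\cI$. Let $Y$ be the span of those centers and let $\Pi$ be the orthogonal projection of $H^s$ onto $Y$. Then $\|(I-\Pi)\mathcal C\|\le\varepsilon/2$. Choosing preimages under $\cI$ of a basis of $Y$, we get a finite dimensional space $\mathcal G\subset C_0^\infty(\omega\times\R)$ and a continuous linear map $G:H^s\times H^s\to\mathcal G$ such that $\cI G=\Pi\mathcal C$. The linear operator
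\begin{equation}
\label{D4}
E_\infty(v,d):=\Sigma v+\cI G(v,d)-v-P_Nd=-(I-\Pi)\mathcal C(v,d)
\end{equation}
has norm at most $\varepsilon/2$.

\medskip\noindent
{\sc Step 2. Scaling.}
Pick $\kappa\in C_0^\infty(-1,1)$ with $0\le \kappa\le 1$ and $\kappa=1$ on $[-1/2,1/2]$. Let $n$ be an integer so large that $2/n<\theta_0$ and that all the functions in $\mathcal G$ are supported in $\omega\times(-n,n)$. We take $\theta=2/n$ and introduce the fast time
\[
\tau=n^2t-n,
\]
which runs over $[-n,n]$ when $t$ runs over $[0,\theta]$. The control is
\[
F(v,d)(x,t)=n^4\kappa(\tau/n)\bar f(x,\tau)+n^2G(v,d)(x,\tau).
\]
This is a continuous affine map with values in a finite dimensional subspace of $C_0^\infty(\omega\times(0,\theta))$. Write
\[
U(x,t)=n^2\bar U(x,\tau)+w(x,\tau).
\]
In view of \eqref{D1}, $U$ solves \eqref{B1} with $U(0)=v$ and $f=F(v,d)$ if and only if
\begin{eqnarray*}
&&w_\tau=A(\tau)w+\Lambda^{-1}G(v,d)+n^{-2}B(w,w)-n^2\big(1-\kappa(\tau/n)\big)\Lambda^{-1}\bar f,\\
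&&w(-n)=v-n^2\bar U(-n).
\end{eqnarray*}
By Duhamel's formula, this is the equation
\begin{equation}
\label{D5}
w=l_n(v,d)+e_n+b_n(w,w)
\end{equation}
in the space $X_n=C([-n,n];H^s)$, where
\begin{align*}
l_n(v,d)(\tau)&=W(\tau,-n)v+\int_{-n}^\tau W(\tau,\tau')\Lambda^{-1}G(v,d)(\tau')\,d\tau',\\
e_n(\tau)&=-n^2W(\tau,-n)\bar U(-n)-n^2\int_{-n}^\tau\big(1-\kappa(\tau'/n)\big)W(\tau,\tau')\Lambda^{-1}\bar f(\tau')\,d\tau',\\
b_n(w_1,w_2)(\tau)&=n^{-2}\int_{-n}^\tau W(\tau,\tau')B\big(w_1(\tau'),w_2(\tau')\big)\,d\tau'.
\end{align*}
Here $l_n$ is linear, $b_n$ is bilinear, and $e_n$ does not depend on $(v,d)$. From \eqref{B2}, \eqref{D2} and the boundedness of $W$, we obtain a constant $C_0$ independent of $n$ such that
\begin{equation}
\label{D6}
\|l_n\|\le C_0,\qquad\|e_n\|_{X_n}\le C_0n^2e^{-n/2},\qquad\|b_n\|\le\frac{C_0}{n}\cdot
\end{equation}

\medskip\noindent
{\sc Step 3. The limit $n\to\infty$.}
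Let $\rho_1=C_0\rho+1$. By \eqref{D6}, if $n$ is large enough, then for every $(v,d)\in\mathbb B_\rho$ the right hand side of \eqref{D5} maps the closed ball of radius $\rho_1$ of $X_n$ into itself and is $\frac12$-Lipschitz there. Its fixed point is the function $w$ above, by the uniqueness in Proposition \ref{WP}. Thus $\|w\|_{X_n}\le\rho_1$, and $(v,d)\mapsto w$ is $2C_0$-Lipschitz on $\mathbb B_\rho$. It follows that the map $(v,d)\mapsto b_n(w,w)$ is bounded by $C_0\rho_1^2/n$ and is $(4C_0^2\rho_1/n)$-Lipschitz on $\mathbb B_\rho$.

Since $U(\theta)=n^2\bar U(n)+w(n)$, the map $E$ defined by \eqref{D3} satisfies
\begin{multline*}
E(v,d)-E_\infty(v,d)=\Big[\big(W(n,-n)-\Sigma\big)v+\big(W(n,+\infty)-I\big)\cI G(v,d)\Big]\\
+\Big[n^2\bar U(n)+e_n(n)\Big]+b_n(w,w)(n).
\end{multline*}
The first bracket is a linear operator whose norm tends to $0$ as $n\to\infty$. The second one is independent of $(v,d)$ and tends to $0$ by \eqref{D2} and \eqref{D6}. Hence both the supremum and the Lipschitz constant of $E-E_\infty$ on $\mathbb B_\rho$ tend to $0$. By \eqref{D4}, for $n$ large the map $E$ is $\varepsilon$-Lipschitz and bounded by $(1+\rho)\varepsilon$ on $\mathbb B_\rho$. Running the proof with $\varepsilon/(1+\rho)$ instead of $\varepsilon$ gives the result.
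\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Pick a nonempty open set $\omega\subset\T$ and times $t_1<t_2$ with $\omega\times[t_1,t_2]\subset\cO$. Let $U_1=\Psi_{t_2-T}U_T$. As $\Psi_{T-t_2}$ is continuous, it is enough to find, for each $\varepsilon>0$, a function $f\in C_0^\infty(\omega\times(t_1,t_2))$ for which the solution of \eqref{B1} satisfies $\|U(t_2)-U_1\|_s\le2\varepsilon$.

The pairs $(v,d)=(\Psi_tU_0,U_1-\Psi_tU_0)$, $t\in[t_1,t_2]$, form a compact subset of $H^s\times H^s$. We can thus fix $\rho$ and $N$ such that all of them lie in $\mathbb B_\rho$ and satisfy $\|(I-P_N)d\|_s\le\varepsilon$. Let $\theta$ and $F$ be given by Proposition \ref{jump} with $\theta_0=t_2-t_1$, and let $(v,d)$ be the pair corresponding to $t=t_2-\theta$. We take $f(t)=F(v,d)(t-t_2+\theta)$ for $t_2-\theta<t<t_2$, and $f(t)=0$ otherwise. Then
\[
U(t_2)-U_1=-(I-P_N)d+E(v,d),
\]
whose norm is at most $2\varepsilon$.
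\end{proof}

\subsection{Exact controllability}
We prove here part (i) of Theorem \ref{main}. Let
\[
\mathcal H=L^2(0,T;H^{s-2}),\qquad\cO=\{(x,t)\in\T\times(0,T);\ a(x,t)\ne0\},\qquad b(x)=\int_0^Ta(x,t)^2dt .
\]
The function $b$ is smooth, and \eqref{cover} means that $b>0$ on $\T$. By \eqref{cover}, the continuity of $a$ and the compactness of $\T$, there exist open arcs $\omega_1,\dots,\omega_J$ covering $\T$, times $t_1\le\dots\le t_J$ and a number $\delta>0$ such that
\begin{equation}
\label{E1}
\cO_0:=\bigcup_{j=1}^J\overline{\omega_j}\times[t_j-\delta,t_j+\delta]\subset\cO .
\end{equation}
Fix $R>0$ and assume that $\|u_0\|_s\le R$ and $\|u_T\|_s\le R$. All the constants below depend only on $s,T,a$ and $R$. In Step 1 we construct a control of bounded norm steering $u_0$ to $u_T$. Steps 2 and 3 serve only to refine that bound into \eqref{cost}.

\medskip\noindent
{\sc Step 1. Global exact controllability.}
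Let $(\chi_j)$ be a smooth partition of unity on $\T$ with $\chi_j\in C_0^\infty(\omega_j)$, and pick $\beta_j\in C_0^\infty(t_j-\delta,t_j)$ with integral $1$. The function
\[
\eta(x,t)=\sum_{j=1}^J\chi_j(x)\beta_j(t)
\]
is supported in $\cO_0\cap\{t<t_J\}$, and $\int_0^{t_J}\eta(x,t)\,dt=1$ for all $x\in\T$. Let $T_1=t_J+\delta$ and $U_1=\Psi_{T_1-T}U_T$. We shall reach $U_1$ at time $T_1$, and apply no control afterwards.

For $z\in H^s$ with $\|z\|_s\le1$, let $V^z$ be the solution of \eqref{B1} issued from $U_0$ with the force
\[
f^z=\Lambda\big[\eta\,(U_1-U_0+z)\big].
\]
Integrating \eqref{B1} in time, we find that for $t\in[t_J,T_1]$
\begin{equation}
\label{E2}
V^z(t)=U_1+z+\cK_t(z),\qquad\text{where }\ \cK_t(z)=\int_0^tB(V^z,V^z)\,dt'.
\end{equation}
By Proposition \ref{WP} and Lemma \ref{bilinear}, there is a constant $M\ge 1$ such that $\|U_1\|_s\le M$ and
\begin{equation}
\label{E3}
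\|\cK_t(z)\|_{s+\frac14}\le M,\qquad\|\cK_t(z)-\cK_t(z')\|_{s+\frac14}\le M\|z-z'\|_s
\end{equation}
for all $t\in[t_J,T_1]$ and all $z,z'$ in the closed unit ball of $H^s$. Fix an integer $N\ge(4M)^4$, so that
\begin{equation}
\label{E4}
\|(I-P_N)v\|_s\le N^{-\frac14}\|v\|_{s+\frac14}\le\frac1{4M}\|v\|_{s+\frac14}\qquad\text{for } v\in H^{s+\frac14}.
\end{equation}
We apply Proposition \ref{jump} with this $N$ and with
\[
\omega=\omega_J,\qquad\rho=3M+1,\qquad\varepsilon=\frac1{4(2M+1)},\qquad\theta_0=\delta .
\]
The resulting $\theta$, $F$ and $E$ do not depend on $u_0$, $u_T$ or $z$. Write $\cK=\cK_{T_1-\theta}$, and set
\[
v(z)=V^z(T_1-\theta)=U_1+z+\cK(z),\qquad d(z)=-\cK(z).
\]
By \eqref{E3}, the map $z\mapsto(v(z),d(z))$ sends the unit ball of $H^s$ into $\mathbb B_\rho$ and is $(2M+1)$-Lipschitz. Consider now the force
\[
f(t)=\left\{
\begin{array}{ll}
f^z(t)&\text{if }\ 0\le t\le T_1-\theta,\\[1mm]
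F\big(v(z),d(z)\big)(t-T_1+\theta)\quad&\text{if }\ T_1-\theta<t<T_1,\\[1mm]
0&\text{if }\ T_1\le t\le T.
\end{array}\right.
\]
According to \eqref{E2} and \eqref{D3}, the corresponding solution of \eqref{B1} satisfies
\[
U(T_1)=U_1+z-\Gamma(z),\qquad\text{where }\ \Gamma(z)=-(I-P_N)\cK(z)-E\big(v(z),d(z)\big).
\]
From \eqref{E3}, \eqref{E4} and the choice of $\varepsilon$, we obtain for $z,z'$ in the unit ball
\[
\|\Gamma(z)\|_s\le\frac12,\qquad\|\Gamma(z)-\Gamma(z')\|_s\le\frac12\|z-z'\|_s .
\]
Hence $\Gamma$ has a fixed point $z$ in that ball. For this $z$ we have $U(T_1)=U_1$, and therefore $U(T)=U_T$.

The force $f$ is supported in $\cO_0$, because $\Lambda$ is a local operator, and its norm in $\mathcal H$ is bounded by a constant. Pick $\zeta\in C_0^\infty(\cO)$ equal to $1$ near $\cO_0$. The function $\zeta/a$, extended by $0$, belongs to $C([0,T];C^\infty(\T))$. Thus $h=(\zeta/a)f$ satisfies $ah=f$. This control steers $u_0$ to $u_T$, and
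\begin{equation}
\label{E5}
\|h\|_{\mathcal H}\le C_1 .
\end{equation}

\medskip\noindent
{\sc Step 2. The linearized system along a free solution.}
Let $\tilde U(t)=\Psi_tU_0=1+\tilde u(t)$. For $h\in\mathcal H$, set $\cI_{\tilde U}h=w(T)$, where
\[
w_t=A_{\tilde U}(t)w+\Lambda^{-1}(ah),\qquad w(0)=0.
\]
If $m$ solves \eqref{B4} with $U=\tilde U$, then $\langle\mu,\cI_{\tilde U}h\rangle=\int_0^T\langle a\Lambda^{-1}m,h\rangle\,dt$. We claim that
\begin{equation}
\label{E6}
\|\mu\|_{-s}\le C_2\|a\Lambda^{-1}m\|_{L^2(0,T;H^{2-s})}\qquad\text{for all }\mu\in H^{-s},
\end{equation}
with a constant $C_2$ independent of $u_0$ in the ball of radius $R$.

We use the compactness-uniqueness argument of \cite{BLR}. If the claim is false, there are free solutions $\tilde U_n$ issued from data in that ball, and corresponding solutions $m_n$ of \eqref{B4} with final data $\mu_n$, such that
\[
\|\mu_n\|_{-s}=1,\qquad a\Lambda^{-1}m_n\to0\quad\text{in } L^2(0,T;H^{2-s}).
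\]
By Lemma \ref{analytic} and Ascoli's theorem, we may assume that $m_n\to m$ in $C([0,T];H^{-s-1/4})$. Then $\Lambda^{-1}m=0$ in $\cO$. Let $\varphi\in C_0^\infty(\omega_j)$. The bounds of Lemma \ref{analytic} pass to the limit, and they show that $t\mapsto\langle\Lambda^{-1}m(t),\varphi\rangle$ is real analytic on $[0,T]$. This function vanishes near $t_j$ by \eqref{E1}, hence everywhere. Since the arcs $\omega_j$ cover $\T$, $m\equiv0$. Going back to \eqref{B4}, we get
\[
\sup_{0\le t\le T}\|m_n(t)-\mu_n\|_{-s}\le C\sup_{0\le t\le T}\|m_n(t)\|_{-s-\frac14}\to0 .
\]
Thus $a\Lambda^{-1}\mu_n\to0$ in $L^2(0,T;H^{2-s})$, and
\[
\Lambda^{-1}\mu_n=\frac1b\int_0^Ta(\cdot,t)\big[a(\cdot,t)\Lambda^{-1}\mu_n\big]dt\to0\qquad\text{in } H^{2-s}.
\]
This contradicts $\|\mu_n\|_{-s}=1$, and \eqref{E6} is proved. By duality, $\cI_{\tilde U}:\mathcal H\to H^s$ has a linear right inverse $\mathcal M$ with $\|\mathcal M\|\le C_2$.

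\medskip\noindent
{\sc Step 3. Proof of \eqref{cost}.}
For $h\in\mathcal H$, let $U^h$ be the solution of \eqref{B1} with $f=ah$. The difference $w=U^h-\tilde U$ solves
\[
w_t=A_{\tilde U}(t)w+\Lambda^{-1}(ah)+B(w,w),\qquad w(0)=0 .
\]
By Proposition \ref{WP}, $h\mapsto w$ is Lipschitz from the unit ball of $\mathcal H$ to $C([0,T];H^s)$, and it vanishes at $h=0$. Duhamel's formula and \eqref{B2} then give
\[
U^h(T)=\tilde U(T)+\cI_{\tilde U}h+\mathcal Q(h),
\]
where $\mathcal Q(0)=0$ and, for $h,h'$ in the unit ball of $\mathcal H$,
\[
\|\mathcal Q(h)-\mathcal Q(h')\|_s\le C_3\big(\|h\|_{\mathcal H}+\|h'\|_{\mathcal H}\big)\|h-h'\|_{\mathcal H}.
\]
Let $\xi=u_T-\tilde u(T)$ and $\delta_0=\min\{(2C_2)^{-1},(8C_2^2C_3)^{-1}\}$. If $\|\xi\|_s\le\delta_0$, the map $z\mapsto\xi-\mathcal Q(\mathcal Mz)$ sends the ball $\{\|z\|_s\le2\|\xi\|_s\}$ into itself and is $\frac12$-Lipschitz there. Its fixed point $z$ provides a control $h=\mathcal Mz$ with $U^h(T)=U_T$ and $\|h\|_{\mathcal H}\le2C_2\|\xi\|_s$. If $\|\xi\|_s>\delta_0$, the control of Step 1 satisfies $\|h\|_{\mathcal H}\le(C_1/\delta_0)\|\xi\|_s$, by \eqref{E5}. Part (i) of Theorem \ref{main} is proved.\qed

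\begin{remark}
\label{rem:cost}
Conversely, every control $h$ steering $u_0$ to $u_T$ satisfies $\|u_T-\tilde u(T)\|_s\le C'\|h\|_{\mathcal H}$ with $C'=C'(s,T,a,R)$. This follows from the Lipschitz estimate in Proposition \ref{WP} if $\|h\|_{\mathcal H}\le1$, and from the boundedness of the left hand side otherwise. Note also that $\|\tilde u(T)\|_s\le C\|u_0\|_s$, so that \eqref{cost} gives $\|h\|_{\mathcal H}\le C(\|u_0\|_s+\|u_T\|_s)$. Theorem \ref{main} thus contains the local controllability results of \cite{RZ,CGN}.
\end{remark}

\subsection{Lack of exact controllability}
It remains to prove part (ii) of Theorem \ref{main}. Assume that \eqref{cover} fails, so that $b(x_0)=0$ for some $x_0\in\T$. Consider the bounded linear operator
\[
\mathcal T:\mathcal H\times H^{s-\frac74}\to H^{s-2},\qquad\mathcal T(h,z)=\int_0^Ta(\cdot,t)h(t)\,dt+z .
\]
If $u=U-1$ solves \eqref{A3}-\eqref{A4}, then by \eqref{B1} and Lemma \ref{bilinear}
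\[
\Lambda\big(u(T)-u_0\big)=\mathcal T\Big(h,\ \Lambda\int_0^TB(U,U)\,dt\Big).
\]
Since $\Lambda$ is an isomorphism from $H^s$ onto $H^{s-2}$, it suffices to show that the range of $\mathcal T$ is meagre. By the open mapping theorem, this is the case unless $\mathcal T$ is onto.

Suppose that $\mathcal T$ is onto, and let $\sigma=2-s$. By duality, there is a constant $C$ such that
\begin{equation}
\label{F1}
\|\psi\|_\sigma^2\le C\Big(\int_0^T\|a(\cdot,t)\psi\|_\sigma^2\,dt+\|\psi\|_{\sigma-\frac14}^2\Big)\qquad\text{for all }\psi\in H^\sigma .
\end{equation}
Adding the inequalities for the real and the imaginary parts, we see that \eqref{F1} holds for complex-valued $\psi$ as well. For $\varphi\in C^\infty(\T)$ and $n\ge1$,
\[
(1+n^2)^{-\sigma}\|e^{inx}\varphi\|_\sigma^2=\sum_{k\in\Z}\Big(\frac{1+(n+k)^2}{1+n^2}\Big)^{\sigma}|\hat\varphi_k|^2 .
\]
By Peetre's inequality, the weight in this sum is at most $2^{|\sigma|}(1+k^2)^{|\sigma|}$. Hence the sum is bounded by $2^{|\sigma|}\|\varphi\|_{|\sigma|}^2$, and it tends to $\|\varphi\|_0^2$ as $n\to\infty$. We take $\psi=e^{inx}\varphi$ in \eqref{F1}, divide by $(1+n^2)^\sigma$, and let $n\to\infty$. The last term disappears, and dominated convergence gives
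\[
\int_\T\varphi^2\,dx\le C\int_\T b\,\varphi^2\,dx\qquad\text{for all real }\varphi\in C^\infty(\T).
\]
Thus $Cb\ge1$ on $\T$, which contradicts $b(x_0)=0$. This ends the proof of Theorem \ref{main}.\qed

\begin{remark}
If \eqref{cover} fails and $a\not\equiv0$, the reachable set is nevertheless dense in $H^s$. Indeed, one may apply Theorem \ref{approx} in the open set where $a\ne0$ and take $h=f/a$.
\end{remark}

\begin{remark}
As in \cite{RZ}, the change of unknown $v(x,t)=u(x-ct,t)$ turns \eqref{A2} into the KdV-BBM equation with a control of fixed support,
\[
v_t-v_{txx}-cv_{xxx}+(c+1)v_x+vv_x=a(x)k(x,t),\qquad k(x,t)=h(x-ct,t).
\]
By Corollary \ref{moving}, this equation is globally exactly controllable in $H^s(\T)$, $s\ge0$, in time $T$ if and only if $T>\ell/|c|$.
\end{remark}

\end{document}
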